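# An exact martingale for the true self-avoiding walk, and a short proof of its phase transition on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that the "true" self-avoiding walk on an infinite, locally finite tree is almost surely recurrent if the branching-ruin number of the tree is less than 1/2, and almost surely transient if it is greater than 1/2. We give a short elementary proof. The urn that drives the walk has a product formula, and a symmetry of this formula gives an explicit martingale for the edge local times. Recurrence then follows from a union bound, and almost sure transience from Chebyshev's inequality. The proof also shows that both behaviours occur at the critical value.

## 1. Introduction

Let $T$ be an infinite, locally finite tree with root $\rho$. Leaves and unbounded degrees are allowed. Write $|v|$ for the distance from $\rho$ to $v$, and $\bar v$ for the parent of $v\ne\rho$. Fix $\beta>0$ and put
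$$q=e^{-\beta}\in(0,1).$$

The *true self-avoiding walk* (TSAW) starts at $\rho$. At each step it crosses an edge at its current vertex, chosen with probability proportional to $q^{L}$, where $L$ is the number of earlier crossings of that edge in either direction. This model was introduced on $\mathbb Z$ by Tóth [11]. The walk is *recurrent* if it visits every vertex infinitely often, and *transient* if it visits every vertex finitely often.

A *ray* is an infinite self-avoiding path from $\rho$. A *cutset* is a set $\pi$ of non-root vertices that meets every ray. The *branching-ruin number* of Collevecchio, Kious and Sidoravicius [3] is
$$\mathrm{br}_r(T)=\sup\Big\{\gamma>0:\ \inf_{\pi}\sum_{v\in\pi}|v|^{-\gamma}>0\Big\},$$
with $\sup\emptyset=0$. One gets the same number from minimal edge cutsets, because $v$ can be identified with the edge $\{\bar v,v\}$ and every cutset contains a minimal one.

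The following theorem answered a question of Kosygina.

**Theorem 1** (Nguyen [9]). *For every $\beta>0$, the TSAW on $T$ is almost surely recurrent if $\mathrm{br}_r(T)<1/2$, and almost surely transient if $\mathrm{br}_r(T)>1/2$.*

### Previous work

To my knowledge, the proof in [9] is the only earlier one. It has three stages.

1. It finds the asymptotics of the ruin probability on a path. This uses Tóth's convergence estimates for an urn, local limit theorems for killed random walks, a Duhamel expansion, Markov renewal theory and a Tauberian theorem.
2. It proves that an associated percolation is quasi-independent. This uses a harmonic function built by barriers and compactness, Green function estimates and bounds on generalized ruin probabilities.
3. It applies Lyons' theorem on quasi-independent percolation, and quotes a further lemma to pass from positive probability to probability one.

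Mills and Nguyen [8] have since adapted the same percolation scheme to multi-excited walks.

### What is new

We use none of those tools. The new ingredient is that
$$h(z)=\sum_{i=0}^{z-1}\frac1{1+q^{2i+1}} \tag{1}$$
is *exactly* harmonic for the Markov chain of edge local times. This follows from a product formula that is checked by one polynomial identity.

Averaging $h$ over a level of the tree then gives a martingale whose variance is controlled by a one-point upper bound. We therefore need no asymptotics and no quasi-independence. Starting the chain from a large value gives transience with probability one, so we need no zero–one law either.

The argument proves a sharper statement at no extra cost. A *unit flow* is a function $\theta\ge0$ on the vertices such that $\theta(\rho)=1$ and $\theta(v)=\sum_{w:\bar w=v}\theta(w)$ for all $v$. In particular, $\sum_{|v|=n}\theta(v)=1$ for every $n$.

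**Theorem 2.** *Let $\beta>0$.*

*(a) If $\inf_\pi\sum_{v\in\pi}|v|^{-1/2}=0$, then the TSAW is almost surely recurrent.*

*(b) If some unit flow $\theta$ satisfies $\mathcal E(\theta):=\sum_{v\ne\rho}\theta(v)^2|v|^{-1/2}<\infty$, then the TSAW is almost surely transient.*

**Theorem 2 implies Theorem 1.** If $\mathrm{br}_r(T)<1/2$, the hypothesis of (a) holds by definition. If $\mathrm{br}_r(T)>1/2$, there is $\gamma>1/2$ with $\kappa:=\inf_\pi\sum_{v\in\pi}|v|^{-\gamma}>0$. The max-flow min-cut theorem [7, §3.1] then gives a unit flow with $\theta(v)\le\kappa^{-1}|v|^{-\gamma}$ for all $v\neq\rho$. Hence
$$\mathcal E(\theta)\le\kappa^{-1}\sum_{n\ge1}n^{-\gamma-1/2}\sum_{|v|=n}\theta(v)=\kappa^{-1}\sum_{n\ge1}n^{-\gamma-1/2}<\infty,$$
and (b) applies. ∎

Apart from this use of max-flow min-cut, we need only König's lemma and basic probability.

### Ideas taken from elsewhere

The clock construction in Section 2 is Rubin's (see Davis [4]). The Markov description of edge local times appears in Kesten, Kozlov and Spitzer [5] and, for the TSAW, in Tóth [11]. Both ideas are also used in [9]. Basdevant and Singh [1] used a tree-indexed chain of local times for excited walks. Weighting a second moment by a flow is Lyons' method [6]. The conditions in Theorem 2 parallel those of Pemantle and Peres [10] for critical random walk in random environment.

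## 2. From the walk to a Markov chain on the tree

### Stacks

Give each ordered pair $(v,u)$ of neighbours its own clock, independently of the others. The successive waiting times of this clock are independent exponential variables, with rates

- $q,q^3,q^5,\dots$ if $u$ is the parent of $v$;
- $1,q^2,q^4,\dots$ if $u$ is a child of $v$.

All rates lie in $(0,1]$. So almost surely each clock rings infinitely often, each rings only finitely often in bounded time, and no two rings coincide. We work on this event.

List the rings of the clocks $(v,\cdot)$ in chronological order, writing $u$ for each ring of $(v,u)$. Call this sequence the *stack* of $v$. The stacks are independent, and every neighbour of $v$ occurs infinitely often in the stack of $v$.

Start a walk at $\rho$, and let its $i$-th departure from $v$ go to the $i$-th entry of the stack of $v$. This walk is the TSAW. To see this, suppose that it is at $v$ and has made $n_u$ steps from $v$ to each neighbour $u$. By lack of memory, the next entry is $u$ with probability proportional to $q^{2n_u+1}$ if $u$ is the parent, and to $q^{2n_u}$ if $u$ is a child. Since $T$ is a tree, these exponents are exactly the numbers of earlier crossings of the edges $\{v,u\}$.

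### The variables $Z_v$

Given an integer $k\ge1$, define $Z_v=Z_v^{(k)}$ for $v\ne\rho$ as follows. Put $Z_v=k$ if $|v|=1$. If $w$ is a child of $v\ne\rho$, put
$$Z_w=\text{the number of entries }w\text{ before the }Z_v\text{-th entry }\bar v\text{ in the stack of }v,$$
with $Z_w=0$ if $Z_v=0$. Let
$$A_k=\{Z_v^{(k)}>0\text{ for only finitely many }v\}.$$

**Lemma 3.** *The walk is recurrent on $\bigcap_{k\ge1}A_k$, and transient on the complement of this event.*

*Proof.* If a vertex is visited infinitely often, then its whole stack is used, so all its neighbours are visited infinitely often. Thus the walk is either recurrent or transient.

Suppose it is recurrent, and fix $k$. Stop it at a time when it is at $\rho$ and has stepped from $\rho$ to each child of $\rho$ at least $k$ times. Let $d_v$ be the number of steps $\bar v\to v$ made so far. This is also the number of steps $v\to\bar v$.

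We claim that $Z_v\le d_v$ for all $v\ne\rho$. This holds when $|v|=1$. If it holds at $v$, then the walk has used at least $Z_v$ entries $\bar v$ of the stack of $v$, together with all the entries before them. So it holds at each child of $v$. Only finitely many $d_v$ are positive, so $A_k$ occurs.

Suppose instead that the walk is transient. Now let $d_v<\infty$ be the total number of steps $\bar v\to v$, and take $k=\max_{|v|=1}d_v$.

We claim that $d_v\le Z_v$ for all $v\ne\rho$. This holds when $|v|=1$. If it holds at $v$, then whenever the walk is at $v$ it has made fewer than $Z_v$ steps $v\to\bar v$. So each step from $v$ to a child $w$ uses an entry before the $Z_v$-th entry $\bar v$, which gives $d_w\le Z_w$. The walk visits infinitely many vertices, so $A_k$ fails. ∎

### The urn

Let $w$ be a child of $v\ne\rho$. In the stack of $v$, read each $\bar v$ as a step to the right and each $w$ as a step up, and ignore the other entries. This gives a lattice path from $(0,0)$ in which both coordinates tend to infinity. The path depends only on the two clocks $(v,\bar v)$ and $(v,w)$. Hence it is the Markov chain that steps from $(a,b)$
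$$\text{to }(a+1,b)\text{ with probability }\frac{q^{2a+1}}{q^{2a+1}+q^{2b}},\qquad\text{to }(a,b+1)\text{ with probability }\frac{q^{2b}}{q^{2a+1}+q^{2b}}. \tag{2}$$

Let $N_z$ be the height of the path when its first coordinate first equals $z$, so that $N_0=0$. Put $p(z,j)=\mathbb P(N_z=j)$.

Let $\mathcal F_n$ be generated by the stacks of the vertices at depth less than $n$. If $|v|=n\ge1$, then $Z_v$ is $\mathcal F_n$-measurable, while the stack of $v$ is independent of $\mathcal F_n$. This gives the following Markov property.

**(M)** *Given $\mathcal F_n$, the families $(Z_w)_{w:\bar w=v}$, for different $v$ with $|v|=n$, are independent. Each $Z_w$ with $\bar w=v$ has law $p(Z_v,\cdot)$.*

Siblings are dependent in general, but we will not need their joint law.

## 3. The exact martingale

Put
$$\phi_n=\prod_{i=1}^n(1-q^{2i}),\qquad \psi_n=\prod_{i=1}^n(1+q^{2i-1}),$$
with $\phi_0=\psi_0=1$. Since $q<1$, we have $0<\phi_\infty\le\phi_n\le1\le\psi_n\le\psi_\infty<\infty$.

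Let $R(a,b)$ be the probability that the path (2) contains the up-step $(a,b)\to(a,b+1)$.

**Lemma 4.** *For all $a,b\ge0$,*
$$R(a,b)=q^{(a-b)^2}\,\frac{\phi_{a+b}}{\phi_a\,\phi_b\,\psi_{a+1}\,\psi_b}. \tag{3}$$

*Proof.* By (2), the path contains the right-step $(a,b)\to(a+1,b)$ with probability $q^{2(a-b)+1}R(a,b)$. It leaves a point $(a,b)\ne(0,0)$ if and only if it enters that point. Therefore
$$\big(1+q^{2(a-b)+1}\big)R(a,b)=q^{2(a-b)-1}R(a-1,b)+R(a,b-1), \tag{4}$$
where $R=0$ if an argument is negative. This recursion and the value $R(0,0)=1/(1+q)$ determine $R$.

The right side of (3) has the correct value at $(0,0)$. Substitute it into (4) and divide by its value at $(a,b)$. With $x=q^{2a}$ and $y=q^{2b}$, the equation to be checked is
$$1+\frac{qx}{y}=\frac{(1-x)(1+qx)}{1-xy}+\frac{qx}{y}\cdot\frac{(1-y)(1+y/q)}{1-xy}.$$
The first term on the right vanishes when $a=0$ and the second when $b=0$, so the boundary cases are included. After multiplication by $y(1-xy)$, the equation reads
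$$(y+qx)(1-xy)=y(1-x)(1+qx)+x(1-y)(q+y).$$
Both sides equal $y+qx-xy^2-qx^2y$. ∎

Write $g_i=1/(1+q^{2i+1})\in(\tfrac12,1)$. The function (1) is $h(z)=\sum_{i<z}g_i$, so
$$z/2\le h(z)\le z,\qquad |h(j)-h(z)|\le|j-z|.$$

**Lemma 5.** *There are constants $B<\infty$ and $\delta>0$, depending only on $q$, such that:*

*(i) $\mathbb E\,h(N_z)=h(z)$ for all $z\ge0$;*

*(ii) $\mathbb E\big[(h(N_z)-h(z))^2\big]\le B\,\mathbf 1_{\{z>0\}}$ for all $z\ge0$;*

*(iii) $\mathbb P(N_z=z-1)\ge\delta$ for all $z\ge1$.*

*Proof.* Since $N_0=0$, we may assume that $z\ge1$.

(i) We have $g_b/\psi_b=1/\psi_{b+1}$, so (3) shows that $g_bR(a,b)$ is symmetric in $a$ and $b$:
$$g_b\,R(a,b)=g_a\,R(b,a).$$
Also $\sum_{b\ge0}R(b,a)=1$, because the path rises from height $a$ to height $a+1$ exactly once. Finally, $h(N_z)$ is the sum of $g_b$ over the up-steps $(a,b)\to(a,b+1)$ of the path with $a<z$. Therefore
$$\mathbb E\,h(N_z)=\sum_{a<z}\sum_{b\ge0}g_bR(a,b)=\sum_{a<z}g_a\sum_{b\ge0}R(b,a)=h(z).$$

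(ii) and (iii). We have $N_z=j$ exactly when the path contains the right-step $(z-1,j)\to(z,j)$. Thus
$$p(z,j)=q^{2(z-j)-1}R(z-1,j)=q^{(z-j)^2}\frac{\phi_{z+j-1}}{\phi_{z-1}\,\phi_j\,\psi_z\,\psi_j}.$$
The last fraction lies between $\phi_\infty\psi_\infty^{-2}$ and $\phi_\infty^{-2}$. So we can take $B=\phi_\infty^{-2}\sum_{m\in\mathbb Z}m^2q^{m^2}$ and $\delta=q\,\phi_\infty\psi_\infty^{-2}$. ∎

The exponent $1/2$ comes from the next lemma. It is a standard kind of estimate for nonnegative martingales (compare [2, Theorem 5]), and we prove it directly.

**Lemma 6.** *There is a constant $C$, depending only on $q$, such that for all $k\ge1$ and $v\ne\rho$,*
$$\mathbb P\big(Z_v^{(k)}>0\big)\le Ck\,|v|^{-1/2}.$$

*Proof.* Let $n=|v|$. Let $(Y_i)_{i\ge0}$ be the Markov chain with kernel $p$ and $Y_0=k$, and let $\tau\le\infty$ be the time at which it is absorbed at $0$. By (M), $Z_v$ has the law of $Y_{n-1}$. So $\mathbb P(Z_v>0)=\mathbb P(\tau\ge n)$.

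Let $s>0$ and $z\ge1$, and put $\Delta=h(N_z)-h(z)$. We have $\Delta\le-1/2$ when $N_z=z-1$. Since $e^u\ge1+u$ for all $u$, and $e^u\ge1+u+u^2/2$ for $u\ge0$,
$$e^{-s\Delta}\ge1-s\Delta+\frac{s^2}{8}\mathbf 1_{\{N_z=z-1\}}.$$
By Lemma 5(i) and (iii), $\mathbb E\,e^{-s\Delta}\ge r:=1+cs^2$, where $c=\delta/8$. Hence
$$M_i=r^{-(i\wedge\tau)}e^{-sh(Y_i)}$$
is a submartingale with values in $[0,1]$. On $\{\tau\ge n\}$ we have $M_n\le r^{-n}$, so
$$1-sk\le M_0\le\mathbb E M_n\le1-(1-r^{-n})\,\mathbb P(\tau\ge n).$$
Take $s=n^{-1/2}$. Then $r^n\ge1+c$, and therefore $\mathbb P(\tau\ge n)\le(1+1/c)\,k\,n^{-1/2}$. ∎

## 4. Proof of Theorem 2

### (a) Recurrence

Fix $k$. The root and the vertices with $Z_v>0$ form a locally finite subtree. If $A_k$ fails, this subtree is infinite, so by König's lemma it contains a ray. Hence for every cutset $\pi$, Lemma 6 gives
$$\mathbb P(A_k^c)\le\sum_{v\in\pi}\mathbb P(Z_v>0)\le Ck\sum_{v\in\pi}|v|^{-1/2}.$$
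Taking the infimum over $\pi$ shows that $\mathbb P(A_k)=1$ for every $k$. By Lemma 3, the walk is almost surely recurrent.

### (b) Transience

Fix $k$ and put
$$W_n=\sum_{|v|=n}\theta(v)\,h(Z_v),\qquad n\ge1.$$
Then $W_1=h(k)\ge k/2$. Since $\theta$ is a flow,
$$W_{n+1}-W_n=\sum_{|v|=n}D_v,\qquad\text{where}\quad D_v=\sum_{w:\bar w=v}\theta(w)\big(h(Z_w)-h(Z_v)\big).$$

By (M) and Lemma 5(i), the variables $D_v$ with $|v|=n$ are independent and centred given $\mathcal F_n$. By Cauchy–Schwarz and Lemma 5(ii),
$$\mathbb E[D_v^2\mid\mathcal F_n]\le\theta(v)\sum_{w:\bar w=v}\theta(w)\,\mathbb E\big[(h(Z_w)-h(Z_v))^2\mid\mathcal F_n\big]\le B\,\theta(v)^2\,\mathbf 1_{\{Z_v>0\}}.$$
So $(W_n)$ is a square-integrable martingale with mean $h(k)$. By Lemma 6,
$$\operatorname{Var}W_n=\sum_{1\le|v|<n}\mathbb E D_v^2\le B\sum_{v\ne\rho}\theta(v)^2\,\mathbb P(Z_v>0)\le BCk\,\mathcal E(\theta).$$
Chebyshev's inequality now gives, for every $n$,
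$$\mathbb P(W_n=0)\le\frac{\operatorname{Var}W_n}{h(k)^2}\le\frac{4BC\,\mathcal E(\theta)}{k}.$$

On $A_k$ we have $W_n=0$ for all large $n$. By Fatou's lemma, $\mathbb P(A_k)\le4BC\,\mathcal E(\theta)/k$. Letting $k\to\infty$ gives $\mathbb P\big(\bigcap_kA_k\big)=0$. By Lemma 3, the walk is almost surely transient. ∎

This proves Theorem 2, and with it Theorem 1.

**Remark (the critical value).** Let $T$ be spherically symmetric, with $s_n$ vertices at depth $n$. Using the levels as cutsets, Theorem 2(a) gives recurrence when $\liminf s_n/\sqrt n=0$. Using the flow $\theta(v)=1/s_{|v|}$, Theorem 2(b) gives transience when $\sum_n1/(s_n\sqrt n)<\infty$.

Thus the walk is recurrent if $s_n\asymp\sqrt n/\log n$, and transient if $s_n\asymp\sqrt n\,(\log n)^2$. Both kinds of tree have $\mathrm{br}_r(T)=1/2$, a case not covered by Theorem 1. Theorem 2 does not decide every critical tree.

## References

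1. A.-L. Basdevant and A. Singh, Recurrence and transience of a multi-excited random walk on a regular tree, *Electron. J. Probab.* 14 (2009), 1628–1669.
2. K. Chatterjee and H. Fu, Termination of nondeterministic recursive probabilistic programs, arXiv:1701.02944 (2017).
3. A. Collevecchio, D. Kious and V. Sidoravicius, The branching-ruin number and the critical parameter of once-reinforced random walk on trees, *Comm. Pure Appl. Math.* 73 (2020), 210–236.
4. B. Davis, Reinforced random walk, *Probab. Theory Related Fields* 84 (1990), 203–229.
5. H. Kesten, M. V. Kozlov and F. Spitzer, A limit law for random walk in a random environment, *Compositio Math.* 30 (1975), 145–168.
6. R. Lyons, Random walks, capacity and percolation on trees, *Ann. Probab.* 20 (1992), 2043–2088.
7. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
8. J. Mills and T.-M. Nguyen, Multi-excited random walks on general trees, arXiv:2610.40084 (2026).
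9. T.-M. Nguyen, "True" self-avoiding walks on general trees, arXiv:2604.24389 (2026).
10. R. Pemantle and Y. Peres, Critical random walk in random environment on trees, *Ann. Probab.* 23 (1995), 105–140.
11. B. Tóth, The "true" self-avoiding walk with bond repulsion on $\mathbb Z$: limit theorems, *Ann. Probab.* 23 (1995), 1523–1556.
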